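# QUASIHYPERBOLIC GEODESICS IN JOHN DOMAINS: A LINEAR BOUND INDEPENDENT OF THE DIMENSION

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $D\subset\mathbb R^n$ be $K$-quasiconformally equivalent to a $c$-uniform domain. We show that if $D$ is an $a$-John domain, then its quasihyperbolic geodesics are $Ca$-cone arcs, where $C$ depends only on $c$ and $K$. This bound has the optimal order in $a$ and does not involve $n$. Moreover, if $n\ge3$ and $K\le e^{\varepsilon(c)n}$, then the John hypothesis is superfluous: $D$ is uniform, with a constant depending on $c$ alone. As an application, we obtain the Gehring–Hayman inequality in $D$ with a constant independent of $n$. Examples show that these results fail for mappings which are only bilipschitz in the quasihyperbolic metric.

## 1. INTRODUCTION AND THE MAIN RESULT

Throughout, $D$, $G$ and $G'$ are proper subdomains of $\mathbb R^n$, $n\ge2$. We write $d(z)=d_D(z)$ for the distance from $z$ to $\partial D$, $\ell(\gamma)$ for the length of an arc $\gamma$, and $\gamma[x,y]$ for its subarc between $x$ and $y$.

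**Definition 1.1.** Let $c\ge1$. A rectifiable arc $\gamma\subset D$ with end points $z_1,z_2$ is a *$c$-cone arc* if
$$\min_{j=1,2}\ell(\gamma[z_j,z])\le c\,d(z)\quad\text{for all }z\in\gamma.$$
It is a *double $c$-cone arc* if also $\ell(\gamma)\le c|z_1-z_2|$. The domain $D$ is *$c$-John* (respectively, *$c$-uniform*) if any two of its points are the ends of a $c$-cone arc (respectively, a double $c$-cone arc).

In a uniform domain, the quasihyperbolic geodesics serve as double cone arcs [8]. Gehring, Hag and Martio [7] found that the geodesics of a John domain are cone arcs if the domain is planar and simply connected, but not in general. This led Heinonen [10] to the following question.

**Question 1.2.** Let $D$ be a John domain which is quasiconformally equivalent to a ball. Are its quasihyperbolic geodesics cone arcs, with a controlled constant?

Huang and Wang answered it as follows.

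**Theorem A.** ([12, Theorem 1.4]) *In an $a$-John domain $D\subset\mathbb R^n$ which is $K$-quasiconformally equivalent to a $c$-uniform domain, all quasihyperbolic geodesics are $a'$-cone arcs with $a'=a'(a,c,K,n)$.*

Later work of Li [13], Zhou, Li and Rasila [19], Zhou and Ponnusamy [20], and Allu and Pandey [1] replaced quasiconformality by coarse conditions and removed the dimension from the constant. See also [5] for related characterizations in doubling spaces. The result closest to ours is the next one.

**Theorem B.** ([20, Theorem 1.3]) *If $D$ is $a$-John and its quasihyperbolic metric is Gromov $\delta$-hyperbolic, then all its quasihyperbolic geodesics are $a'$-cone arcs with $a'=a'(a,\delta)$.*

The constant produced in the proof of Theorem B exceeds $a^{12a}$. A bound linear in $a$ follows from [20, Proposition 3.10] and the results of [3, 4], but its coefficient depends on $n$. Our main result, proved in Section 3, gives a bound which is both linear and free of $n$. It also shows that in high dimensions the John condition is not needed.

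**Theorem 1.3.** *Suppose that $D\subset\mathbb R^n$ is $K$-quasiconformally equivalent to a $c$-uniform domain, and let $\gamma$ be a quasihyperbolic geodesic in $D$.*

(1) *If $D$ is an $a$-John domain, then $\gamma$ is a $Ca$-cone arc, where $C$ depends only on $c$ and $K$.*

(2) *There are $\varepsilon>0$ and $b\ge1$, depending only on $c$, such that if $n\ge3$ and $K\le e^{\varepsilon n}$, then $\gamma$ is a double $b$-cone arc. In particular, $D$ is $b$-uniform.*

**Remark 1.4.** (i) The order in $a$ in (1) is optimal. Indeed, a cone constant valid for all geodesics is at least the least John constant of $D$, and this is arbitrarily large for long rectangles, which are conformal images of a disk.

(ii) The range of $K$ in (2) is optimal up to the value of $\varepsilon$. Let $\psi$ be the stereographic projection of the upper unit hemisphere onto $\mathbb B^{n-1}$. Its conformal factor lies in $[1/2,1]$. So $x\mapsto(\log|x|,\psi(x/|x|))$ is a $2^{n-1}$-quasiconformal mapping of a half-space onto an infinite cylinder, which is not a John domain. A planar strip shows that $n\ge3$ is necessary.

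(iii) For fixed $n$, statements like (2) belong to the stability theory of Liouville's theorem; see [14, 15, 16]. The new point is uniformity in $n$, which makes (2) applicable to *every* $K$ once $n$ is large. Our $\varepsilon$ comes from a compactness argument and is not explicit.

Let $\lambda_D$ denote the inner length metric of $D$, and $k_D$ its quasihyperbolic metric. In Section 4 we deduce the following sharpening of [11, Theorem 1.1] and [12, Theorem 1.6].

**Theorem 1.5.** *Suppose that $D\subset\mathbb R^n$ is $K$-quasiconformally equivalent to a $c$-uniform domain. There is $C=C(c,K)$ such that $\ell(\gamma)\le C\lambda_D(z_1,z_2)$ for every quasihyperbolic geodesic $\gamma$ with end points $z_1,z_2$. If $D$ is also $a$-John, then*
$$k_D(z_1,z_2)\le Ca\log\Big(1+\frac{\lambda_D(z_1,z_2)}{\min\{d(z_1),d(z_2)\}}\Big).$$

The proof of Theorem A uses only the coarse behavior of the mapping in the quasihyperbolic metric. We show in Section 5 that such information cannot give our results. A homeomorphism is called *$M$-QH* if it is $M$-bilipschitz in the quasihyperbolic metrics.

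**Theorem 1.6.** *There is an absolute constant $c$ for which the following hold.*

(1) *There are constants $a,M$ and $a$-John domains $D_j\subset\mathbb R^{n_j}$, each an $M$-QH image of a $c$-uniform domain, with quasihyperbolic geodesics $\gamma_j$ from $x_j$ to $y_j$ such that $\ell(\gamma_j)/\lambda_{D_j}(x_j,y_j)\to\infty$.*

(2) *For every $p\ge1$ there are a constant $M$, numbers $a_j\to\infty$ and $a_j$-John domains $D_j\subset\mathbb R^{n_j}$, each an $M$-QH image of a $c$-uniform domain, such that some quasihyperbolic geodesic in $D_j$ is not an $a_j^p$-cone arc.*

**Remark 1.7.** The preprint [9] states a dimension-free Gehring–Hayman inequality for all coarsely quasihyperbolic images of uniform domains. This would contain the first assertion of Theorem 1.5, but Theorem 1.6(1) is a counterexample to it in that generality. The same example contradicts the statement, quoted in [5, Section 1], that $\delta$-hyperbolic $a$-John domains are inner uniform with a constant depending only on $\delta$ and $a$. We use neither statement.

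## 2. PRELIMINARIES

The quasihyperbolic length of an arc $\gamma\subset G$ is $\ell_k(\gamma)=\int_\gamma|dz|/d(z)$, and $k_G(x,y)$ is the least such length among arcs from $x$ to $y$. The minimizers are the quasihyperbolic geodesics. Put
$$j_G(x,y)=\log\Big(1+\frac{|x-y|}{\min\{d(x),d(y)\}}\Big),\qquad r_G(x,y)=\frac{|x-y|}{\sqrt{d(x)d(y)}}.$$
We shall use the standard estimates
$$\Big|\log\frac{d(x)}{d(y)}\Big|\le j_G(x,y)\le k_G(x,y),\qquad k_G(x,y)<1\ \text{ if }|x-y|\le \frac{d(x)}2.\tag{2.1}$$
The first of them gives $r_G\ge2\sinh(j_G/2)$. Hence
$$j_G\le r_G\le e^{j_G}.\tag{2.2}$$

The next result is due to Gehring and Osgood [8]. Its constants do not depend on $n$; see [18, Section 6] for a version in Banach spaces.

**Theorem C.** *If $G$ is $c$-uniform, then there is $c_1=c_1(c)\ge1$ such that $k_G\le c_1j_G$ and all quasihyperbolic geodesics in $G$ are double $c_1$-cone arcs. Conversely, if $k_G\le t(j_G+1)$, then $G$ is uniform with a constant depending only on $t$.*

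A $K$-quasiconformal image of a $c$-uniform domain is $\delta(c,K,n)$-hyperbolic by [4, Theorem 3.6] and [8, Theorem 3]. So [4, Chapter 7] and [3] give the following; its first part goes back to [11].

**Theorem D.** *Let $D\subset\mathbb R^n$ be $K$-quasiconformally equivalent to a $c$-uniform domain. There is $H=H(c,K,n)\ge1$ such that, for every quasihyperbolic geodesic $\gamma\subset D$ with end points $z_1,z_2$,*

(1) $\ell(\gamma)\le H\lambda_D(z_1,z_2)$;

(2) *for each $z\in\gamma$, every arc in $D$ from $z_1$ to $z_2$ contains a point $w$ with $\lambda_D(z,w)\le Hd(z)$.*

We use $K$-quasiconformality in the sense of [17]: moduli of path families change by at most the factor $K$ in either direction. For such a mapping $f:G\to G'$, the inverse is also $K$-quasiconformal, $f\in W^{1,n}_{\rm loc}$, the change of variables formula holds, and $|Df|^n\le K|J_f|$ almost everywhere. Here $|Df|$ is the operator norm. We always write
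$$\alpha=K^{1/(1-n)}\in(0,1].$$

Let $v_n$ be the volume of the unit ball, and let $\omega=nv_n$. If $E$ is a compact subset of a bounded open set $U$, put
$$\operatorname{cap}(U,E)=\inf\int|\nabla u|^n,\qquad \operatorname{mod}(U,E)=\Big(\frac{\omega}{\operatorname{cap}(U,E)}\Big)^{1/(n-1)},$$
where $u$ runs over Lipschitz functions equal to $1$ on $E$ and to $0$ off $U$. For concentric balls of radii $R>\rho$ the modulus is $\log(R/\rho)$.

The chordal distance and the spherical measure are
$$q(x,y)=\frac{|x-y|}{\sqrt{(1+|x|^2)(1+|y|^2)}},\qquad \sigma(E)=\int_E\frac{dy}{(1+|y|^2)^n}.$$
Thus $q(x,y)=|\pi(x)-\pi(y)|$, where $\pi$ is the stereographic embedding into a sphere of diameter $1$. For a bounded measurable set $E$, define $\operatorname{rad}E$ by $\sigma(\mathbb B(0,\operatorname{rad}E))=\sigma(E)$. Then
$$\sigma(E)\le v_n(\operatorname{rad}E)^n,\qquad \operatorname{rad}E_1\cdot\operatorname{rad}E_2\le1\ \text{ if }E_1\cap E_2=\emptyset.\tag{2.3}$$
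The second inequality holds because $\sigma(\mathbb B(0,t))+\sigma(\mathbb B(0,1/t))=\sigma(\mathbb R^n)$.

By the Pólya–Szegő inequality on the sphere [2, Chapter 7], symmetric decreasing rearrangement does not increase the $n$-energy. As this energy is conformally invariant, $\operatorname{mod}(U,E)\le\log(\operatorname{rad}U/\operatorname{rad}E)$. If $\overline U\subset G$, then also $\operatorname{mod}(fU,fE)\ge\alpha\operatorname{mod}(U,E)$. Consequently,
$$\operatorname{rad}fE\le e^{-\alpha\operatorname{mod}(U,E)}\operatorname{rad}fU.\tag{2.4}$$

## 3. THE PROOF OF THEOREM 1.3

In this section $f:G\to G'$ is $K$-quasiconformal, and $x'$ stands for $f(x)$. We first prove distortion estimates which become sharp as $\alpha\to1$ and $n\to\infty$. They force limits of such mappings to preserve cross ratios. We then pass from this rigidity to a global estimate.

### 3.1. Distortion estimates

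The first lemma combines (2.4) with Morrey's method of averaging over balls.

**Lemma 3.1.** *Let $0<\theta\le1$, $x\ne z$ and $R=(1+\theta)|x-z|/\theta$. If $\overline{\mathbb B}(x,R)\subset G$, then*
$$q(x',z')\le\alpha^{-2}(1+2\theta)\theta^{2\alpha-1}\operatorname{rad}f\overline{\mathbb B}(x,R).$$

**Proof.** Put $r=|x-z|$, $S=\operatorname{rad}f\overline{\mathbb B}(x,R)$ and $g=\pi\circ f$. Let $p\in[x,z]$ and $0<\rho\le\theta r$. Since $\mathbb B(p,r/\theta)\subset\mathbb B(x,R)$, (2.4) gives
$$\operatorname{rad}f\mathbb B(p,\rho)\le(\theta\rho/r)^\alpha S.$$
We have $\int_E|Dg|^n\le K\sigma(fE)$ and $K^{1/n}\le1/\alpha$. So Hölder's inequality and (2.3) yield
$$\frac1{v_n\rho^n}\int_{\mathbb B(p,\rho)}|Dg|\le\frac{\operatorname{rad}f\mathbb B(p,\rho)}{\alpha\rho}\le\alpha^{-1}S(\theta/r)^\alpha\rho^{\alpha-1}.$$
Let $g_\rho(p)=v_n^{-1}\int_{\mathbb B^n}g(p+\rho v)\,dv$. The left side above bounds both $|\partial_\rho g_\rho(p)|$ and $|Dg_\rho(p)|$. Integrating in $\rho$, and along $[x,z]$, we get
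$$|g(p)-g_{\theta r}(p)|\le\alpha^{-2}\theta^{2\alpha}S,\qquad |g_{\theta r}(x)-g_{\theta r}(z)|\le\alpha^{-1}\theta^{2\alpha-1}S.$$
Use the first estimate at $p=x$ and $p=z$, and add the second. □

The next lemma is an analogue of Lavrentiev's inequality for the conformal radii of two disjoint plane domains. The boundary of $G$ contributes only an exponentially small error.

**Lemma 3.2.** *Let $x\in G$, $0<\delta=|x-y|\le d(x)/20$ and $0<R_1,R_2<\delta/2$. Put $E_1=\overline{\mathbb B}(x,R_1)$ and $E_2=\overline{\mathbb B}(y,R_2)$. Then*
$$\operatorname{rad}fE_1\cdot\operatorname{rad}fE_2\le\exp(2^{1-n})\Big(\frac{R_1}{\delta-R_1}\cdot\frac{R_2}{\delta-R_2}\Big)^\alpha.$$

**Proof.** Define
$$u_1(z)=-u_2(z)=\log\frac{|z-y|}{|z-x|},\qquad L_i=\log\frac{\delta-R_i}{R_i},\qquad U_i=\{u_i>0\}\cap\mathbb B(x,18\delta).$$
The sets $U_1,U_2$ are disjoint, their closures lie in $G$, and $u_i\ge L_i$ on $E_i$. Let $\chi$ equal $1$ on $\mathbb B(x,9\delta)$, vanish off $\mathbb B(x,18\delta)$, and be affine in $|z-x|$ in between. The Lipschitz function
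$$w_i=\chi\min\{\max\{u_i,0\},L_i\}$$
equals $L_i$ on $E_i$ and vanishes off $U_i$.

Since $u_i$ is the logarithm of the norm of a Möbius transformation,
$$\int_{\{0<u_i<L_i\}}|\nabla u_i|^n=\omega L_i.$$
On the shell $9\delta\le|z-x|\le18\delta$ we have
$$|u_i|\le\frac18,\qquad|\nabla u_i|=\frac{\delta}{|z-x||z-y|}\le\frac1{72\delta},\qquad|\nabla\chi|\le\frac1{9\delta}.$$
Thus $|\nabla w_i|\le1/(36\delta)$ there, and the shell contributes at most $v_n2^{-n}$ to the energy. Hence $\operatorname{cap}(U_i,E_i)\le\omega(L_i+2^{-n})L_i^{-n}$, and
$$\operatorname{mod}(U_i,E_i)\ge L_i(1+2^{-n}/L_i)^{-1/(n-1)}\ge L_i-2^{-n}.$$
Now multiply the inequalities (2.4) for $i=1,2$, and apply (2.3) to $fU_1$ and $fU_2$. □

**Corollary 3.3.** *Let $0<\theta\le1/8$ and $0<|x-y|\le d(x)/20$. Suppose that*
$$\xi=\frac{|x-x_1|}{|x-y|}\le\theta^2,\qquad\eta=\frac{|y-y_1|}{|x-y|}\le\theta^2,$$
*and let $\xi',\eta'$ be the same ratios for the image points. Then*
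$$q(x',x_1')\,q(y',y_1')\le A(\xi\eta)^\alpha\tag{3.1}$$
*and*
$$\frac{\xi'\eta'}{(1+2\xi')(1+2\eta')}\le A(\xi\eta)^\alpha,\tag{3.2}$$
*where*
$$A=\exp(2^{1-n})\alpha^{-4}\theta^{2\alpha-2}A_\theta,\qquad A_\theta=\Big(\frac{(1+\theta)(1+2\theta)}{1-2\theta}\Big)^2.$$

**Proof.** We may assume $\xi\eta>0$. With $\delta=|x-y|$, take $R_1=(1+\theta)\xi\delta/\theta$ and $R_2=(1+\theta)\eta\delta/\theta$. Both are at most $2\theta\delta$, so Lemmas 3.1 and 3.2 give (3.1).

For (3.2), compose $f$ with a similarity so that $x'=-y'$ is a unit vector. Then $|x'-x_1'|=2\xi'$ and $|x_1'|\le1+2\xi'$. Hence $q(x',x_1')\ge\xi'/(1+2\xi')$, and likewise at $y'$. Now apply (3.1). □

**Lemma 3.4.** *There are absolute constants $C_1,C_2\ge2$ such that, if $\alpha\ge1/2$, then*
$$\frac{|z'-x'|}{d_{G'}(x')}\le C_1\Big(\frac{|z-x|}{d_G(x)}\Big)^\alpha\quad\text{whenever }|z-x|\le \frac{d_G(x)}{C_1},\tag{3.3}$$
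*and*
$$k_{G'}(x',y')\le C_2(k_G(x,y)+1)\quad\text{for all }x,y\in G.\tag{3.4}$$

**Proof.** Let $\delta=d_G(x)/20$ and $S=\partial\mathbb B(x,\delta)$. Normalize so that $x'=0$ and $\min_S|f|=1$, and choose $v\in fS$ with $|v|=1$. The bounded domain $f\mathbb B(x,\delta)$ contains $\mathbb B^n$. Therefore $d_{G'}(0)\ge1$, and $-tv\in fS$ for some $t\ge1$. Note that $q(v,-tv)\ge1/\sqrt2$.

Join the preimages of $v$ and $-tv$ by a shortest arc on $S$, and cut it into $256$ equal parts. The ends $y,y_1$ of one of the parts satisfy
$$|y-y_1|\le\delta/64,\qquad q(y',y_1')\ge1/400.$$
If $|z-x|\le\delta/64$, then (3.1) with $\theta=1/8$ gives
$$q(0,z')\le400A(|z-x|/\delta)^\alpha.$$
Since $\alpha\ge1/2$, the number $A$ has an absolute upper bound. So the right side is at most $1/2$ when $|z-x|/\delta$ is below an absolute constant. In that case $|z'|\le2q(0,z')$, which proves (3.3).

By (2.1) and (3.3), there is an absolute $t_0>0$ such that $k_G(x,z)\le t_0$ implies $k_{G'}(x',z')\le1$. Subdividing a geodesic gives (3.4). □

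### 3.2. Rigidity at bounded quasihyperbolic distance

It is essential that the factor $2C_1$ in the next lemma does not depend on $T$.

**Lemma 3.5.** *For every $T\ge1$ there is $\varepsilon_0(T)\in(0,1/3]$ with the following property. If $n\ge3$, $K\le e^{\varepsilon_0(T)n}$ and $1\le k_G(x,y)\le T$, then*
$$\frac1{2C_1}\le\frac{r_{G'}(x',y')}{r_G(x,y)}\le2C_1.\tag{3.5}$$

**Proof.** Suppose not. Then there are $K_j$-quasiconformal mappings $f_j:G_j\to G_j'$ in dimensions $n_j\ge3$, with $1/2\le\alpha_j\to1$, and points $x_j,y_j$ with $1\le k_{G_j}(x_j,y_j)\le T$ for which (3.5) fails. We normalize so that
$$x_j=f_j(x_j)=0,\qquad d_{G_j}(0)=d_{G_j'}(0)=1.$$
We pass to subsequences freely. In particular, either $n_j$ is constant or $n_j\to\infty$.

We first construct a limit mapping. Fix an integer $l\ge4T$. Put $m=n_j$ if $n_j$ is constant, and $m=l$ otherwise. Divide a geodesic from $0$ to $y_j$ into $l$ parts of equal quasihyperbolic length by points $0=p_{j,0},\dots,p_{j,l}=y_j$. After a rotation, these points lie in $\mathbb R^m\subset\mathbb R^{n_j}$. By (2.1), we may assume that $p_{j,i}\to p_i$ and $d_{G_j}(p_{j,i})\to\delta_i\in(0,\infty)$. Moreover,
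$$|p_l|\ge1/2,\qquad |p_{i+1}-p_i|\le(e^{1/4}-1)\delta_i<\delta_i/3.$$
Hence
$$\Omega=\bigcup_{i=0}^l\{x\in\mathbb R^m:|x-p_i|<\delta_i/3\}$$
is a domain in $\mathbb R^m$.

For large $j$ we have $\Omega\subset G_j$ and $k_{G_j}(0,\cdot)\le T+1$ on $\Omega$. By (2.1) and (3.4), the functions $|f_j|$, $\log d_{G_j}$ and $\log (d_{G_j'}\circ f_j)$ are uniformly bounded on $\Omega$. By (3.3), the $f_j$ have a common modulus of continuity there. So we may assume that
$$d_{G_j}\to\Delta,\qquad d_{G_j'}\circ f_j\to\Delta',\qquad\langle f_j(x),f_j(y)\rangle\to\Gamma(x,y)$$
locally uniformly, with $\Delta,\Delta'$ positive and continuous. The kernel $\Gamma$ is continuous and positive semidefinite. Thus $\Gamma(x,y)=\langle Fx,Fy\rangle$ for a continuous mapping $F$ of $\Omega$ into a real Hilbert space, and
$$|f_j(x)-f_j(y)|\to|Fx-Fy|$$
locally uniformly. If $n_j$ is constant, we take $F=\lim f_j:\Omega\to\mathbb R^m$.

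Let $\mu^+(x)$ and $\mu^-(x)$ be the upper and lower limits of $|Fz-Fx|/|z-x|$ as $z\to x$. Applying (3.3) to $f_j$ and to $f_j^{-1}$, we obtain in the limit
$$\frac{|Fz-Fx|}{\Delta'(x)}\le C_1\frac{|z-x|}{\Delta(x)}\quad\text{if }|z-x|<\frac{\Delta(x)}{C_1},$$
$$\frac{|z-x|}{\Delta(x)}\le C_1\frac{|Fz-Fx|}{\Delta'(x)}\quad\text{if }|Fz-Fx|<\frac{\Delta'(x)}{C_1}.$$
Therefore $F$ is injective, and
$$C_1^{-1}\Delta'/\Delta\le\mu^-\le\mu^+\le C_1\Delta'/\Delta.\tag{3.6}$$

**Claim 3.6.** *With $\mu=\mu^+$, we have*
$$|Fx-Fy|^2=\mu(x)\mu(y)|x-y|^2\quad\text{for all }x,y\in\Omega.\tag{3.7}$$

If $n_j$ is constant, then $K_j\to1$. The injective limit $F$ is then $1$-quasiconformal by [17, Section 37]. Since $m\ge3$, it is the restriction of a Möbius transformation by Liouville's theorem [6], and (3.7) follows.

Now let $n_j\to\infty$. Every point of $\Omega$ lies in a ball $V\subset\Omega$ so small that
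$$|x-y|<\Delta(x)/20,\qquad|Fx-Fy|<\Delta'(x)/20\quad\text{for }x,y\in V.$$
Fix distinct $x,y\in V$ and $0<\theta\le1/8$. Take $x_1,y_1$ so close to $x,y$ that the four ratios $\xi,\eta,\xi',\eta'$, formed with $F$, are less than $\theta^2$. For large $j$, (3.2) applies to both $f_j$ and $f_j^{-1}$, and its constant tends to $A_\theta$. Hence
$$\frac{\xi'\eta'}{(1+2\xi')(1+2\eta')}\le A_\theta\xi\eta,\qquad\frac{\xi\eta}{(1+2\xi)(1+2\eta)}\le A_\theta\xi'\eta'.$$
Let $x_1\to x$ and $y_1\to y$ independently, and then let $\theta\to0$. Since $A_\theta\to1$, we get
$$\mu^+(x)\mu^+(y)\le\frac{|Fx-Fy|^2}{|x-y|^2}\le\mu^-(x)\mu^-(y).$$
This proves (3.7) on $V\times V$.

To extend the identity, fix $x_0\in V$ and write $\iota(v)=v/|v|^2$. Since $|\iota(v)-\iota(w)|=|v-w|/(|v||w|)$, for $x,y\in V\setminus\{x_0\}$ we have
$$|\iota(Fx-Fx_0)-\iota(Fy-Fx_0)|=\mu(x_0)^{-1}|\iota(x-x_0)-\iota(y-x_0)|.$$
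A mapping from a subset of $\mathbb R^m$ into a Hilbert space which multiplies all distances by a constant is the restriction of an affine mapping. So, for some affine $\Lambda$,
$$Fx=Fx_0+\iota\big(\Lambda(\iota(x-x_0))\big),\qquad\mu(x)=\frac{|Fx-Fx_0|^2}{\mu(x_0)|x-x_0|^2}$$
on $V\setminus\{x_0\}$. Varying $x_0$ and $V$, we see that $F$ and $\mu$ are real analytic in $\Omega$. The two sides of (3.7) are thus real analytic on the connected set $\Omega\times\Omega$, and they agree on an open subset. The claim follows.

Since $y_j\to p_l\ne0$, (3.6) and (3.7) show that
$$\frac{r_{G_j'}(0,f_j(y_j))}{r_{G_j}(0,y_j)}\longrightarrow\Big(\frac{\mu(0)\Delta(0)}{\Delta'(0)}\cdot\frac{\mu(p_l)\Delta(p_l)}{\Delta'(p_l)}\Big)^{1/2}\in[C_1^{-1},C_1].$$
This contradicts the failure of (3.5). □

### 3.3. The proof of Theorem 1.3(2)

We use a multiplicative form of Gromov's local-to-global argument for quasigeodesics. Let $f:G\to D$ be $K$-quasiconformal, where $G$ is $c$-uniform. With $c_1$ from Theorem C, put
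$$B=(2C_1)^3c_1^2,\qquad T=8BC_1c_1,\qquad\varepsilon=\varepsilon_0(4T).$$
These numbers depend only on $c$. Assume that $n\ge3$ and $K\le e^{\varepsilon n}$. Then $\alpha\ge e^{-1/2}>1/2$.

Let $x,y\in G$ with $k_G(x,y)\ge T$. Divide a geodesic between them by successive points $x=x_0,\dots,x_m=y$ with $T\le k_G(x_{i-1},x_i)\le2T$. By (2.2) and Theorem C, $r_G(x_{i-1},x_i)\ge T/c_1$. Since the subarc from $x_{i-1}$ to $x_{i+1}$ is a double $c_1$-cone arc,
$$\frac{r_G(x_{i-1},x_i)\,r_G(x_i,x_{i+1})}{r_G(x_{i-1},x_{i+1})}=\frac{|x_{i-1}-x_i|\,|x_i-x_{i+1}|}{d_G(x_i)\,|x_{i-1}-x_{i+1}|}\le c_1^2.$$
Write $r_{i,j}=r_D(x_i',x_j')$. Lemma 3.5 gives
$$r_{i-1,i}\ge4B,\qquad r_{i-1,i}\,r_{i,i+1}\le B\,r_{i-1,i+1}.\tag{3.8}$$

We show by induction that $r_{0,i}\ge3r_{0,i-1}$ for $1\le i\le m$. This is clear for $i=1$. Suppose it holds for some $i<m$. Ptolemy's inequality gives
$$r_{0,i}\,r_{i-1,i+1}\le r_{0,i-1}\,r_{i,i+1}+r_{0,i+1}\,r_{i-1,i},$$
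because the three products have the same denominator. By (3.8) and $r_{0,i-1}\le r_{0,i}$,
$$r_{0,i+1}\ge r_{0,i}\,r_{i,i+1}\Big(\frac1B-\frac1{4B}\Big)\ge3r_{0,i}.$$
This completes the induction.

As $r_{0,1}\ge3$, we have $r_{0,m}\ge3^m$. So (2.2) gives $j_D(x',y')\ge m\ge k_G(x,y)/(2T)$. It follows that $k_G(x,y)\le2T(j_D(x',y')+1)$ for all $x,y\in G$. Together with (3.4), this yields
$$k_D\le C_2(2T+1)(j_D+1).$$
By Theorem C, $D$ is uniform and its geodesics are double $b$-cone arcs with $b=b(c)$. □

### 3.4. The proof of Theorem 1.3(1)

**Lemma 3.7.** *In Theorem D, the constant $H$ can be chosen to depend only on $c$ and $K$.*

**Proof.** If $n\ge\max\{3,\varepsilon^{-1}\log K\}$, then $\gamma$ is a double $b$-cone arc by Theorem 1.3(2). Both assertions of Theorem D then hold with $H=b$, where $w$ is one of the end points of $\gamma$. Only finitely many dimensions remain, and they are determined by $c$ and $K$. Take the largest of $b$ and the corresponding constants $H(c,K,n)$. □

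The last step is the argument of [20, Proposition 3.10]. Let $z_1,z_2$ be the end points of $\gamma$, let $\beta$ be an $a$-cone arc joining them, and let $z\in\gamma$. By Lemma 3.7, some $w\in\beta$ satisfies $\lambda_D(z,w)\le Hd(z)$. Then $d(w)\le(H+1)d(z)$. Choose $j$ with $\ell(\beta[z_j,w])\le a\,d(w)$. Since $\gamma[z_j,z]$ is a geodesic,
$$\ell(\gamma[z_j,z])\le H\lambda_D(z_j,z)\le H\big(a(H+1)+H\big)d(z)\le3H^2a\,d(z).$$
Thus (1) holds with $C=3H^2$. □

## 4. THE PROOF OF THEOREM 1.5

The first assertion is contained in Lemma 3.7. If $D$ is $a$-John, then $\gamma$ is an $a'$-cone arc with $a'=3H^2a$. Let $z$ lie on the half of $\gamma$ containing $z_j$, and put $t=\ell(\gamma[z_j,z])$. Then
$$d(z_j)+t\le d(z)+2t\le3a'd(z).$$
Integrating over the two halves, we obtain
$$k_D(z_1,z_2)\le3a'\sum_{j=1}^2\log\Big(1+\frac{\ell(\gamma)}{2d(z_j)}\Big)\le6a'H\log\Big(1+\frac{\lambda_D(z_1,z_2)}{\min\{d(z_1),d(z_2)\}}\Big).$$
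So we may take $C=18H^3$. □

## 5. THE PROOF OF THEOREM 1.6

Put $\kappa=2$ for part (1), and $\kappa=-p-1$ for part (2). Let $0<\tau<1/8$. The constants implicit in $\lesssim$ and $\asymp$ depend only on $\kappa$. We shall fold a wedge so that its whole edge is gathered near the origin, and then apply a radial power mapping.

### 5.1. The uniform domain

Let $\varrho$ be the hyperbolic metric of the half-plane $\{(s,t):t>0\}$, and let $\Sigma=(0,1)\times(\tau,1)$. Choose a maximal set of points $\zeta_i=(s_i,t_i)\in\Sigma$, $1\le i\le N$, with mutual $\varrho$-distances at least $1$. Put
$$G=\{(s,t,w)\in\Sigma\times\mathbb R^N:|w|<t/4\}\subset\mathbb R^{N+2}.$$
We write $t(x)$ for the second coordinate of $x$. Note that $d_G(x)\le t(x)/4$.

The domain $G$ is convex, so $d_G$ is concave. Its diameter is less than $2$, and $d_G(x_*)\ge1/10$ at $x_*=(1/2,1/2,0)$. Given $x,y\in G$, put $\nu=|x-y|/2$ and consider the polygon with vertices
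$$x,\quad x+\nu(x_*-x),\quad y+\nu(x_*-y),\quad y.$$
Its length is at most $3|x-y|$. On its middle side $d_G\ge\nu/10$. On the other two sides, $d_G$ is at least $1/20$ of the distance to $x$ or $y$, respectively. Hence $G$ is $c$-uniform with an absolute constant $c$.

### 5.2. The mapping

On $\Sigma$ define
$$\phi_i=\max\{0,2-\varrho(\cdot,\zeta_i)\},\qquad\Psi=t\,(\phi_1,\dots,\phi_N).$$
At every point some $\phi_i$ exceeds $1$. A hyperbolic disk of radius $3$ contains at most an absolute number of the $\zeta_i$, and $|\nabla\phi_i|\le1/t$. Therefore $|\Psi|\lesssim t$ and $|D\Psi|\lesssim1$.

On the open set $W=\{(t,y)\in(0,\infty)\times\mathbb R^N:\max_iy_i>t/2\}$ define
$$\psi_i(t,y)=\max\Big\{0,\frac{y_i}t-\frac12\Big\},\qquad h=\frac{\sum_is_i\psi_i}{\sum_i\psi_i}.$$
The shears
$$S_1(s,t,w)=(s,t,w+\Psi(s,t)),\qquad S_2(s,t,y)=(s-h(t,y),t,y)$$
are self-homeomorphisms of $\Sigma\times\mathbb R^N$ and $\mathbb R\times W$, respectively.

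Let $(s,t,y)\in S_1(G)$. Then $|y_i/t-\phi_i(s,t)|<1/4$ for every $i$. So $(t,y)\in W$ and $\sum_i\psi_i\ge1/4$. If $\phi_i(s,t)=0$, then $\psi_i$ vanishes near $(t,y)$. The remaining indices are bounded in number, and they satisfy $|s_i-s|\lesssim t$ and $|\nabla\psi_i|\lesssim1/t$. It follows that $|h-s|\lesssim t$ and, almost everywhere,
$$|\nabla h|=\frac{|\sum_i(s_i-h)\nabla\psi_i|}{\sum_i\psi_i}\lesssim1.$$
Thus $S=S_2\circ S_1$ maps $G$ homeomorphically onto a domain, it is locally bilipschitz with an absolute constant, and $|S(x)|\asymp t(x)$.

The mapping $P(v)=|v|^{\kappa-1}v$ is a diffeomorphism of $\mathbb R^{N+2}\setminus\{0\}$. The singular values of its derivative are $|v|^{\kappa-1}$ and $|\kappa||v|^{\kappa-1}$. Put $\Phi=P\circ S$ and $D=\Phi(G)$. For points $x$ and paths $\beta$ in $G$,
$$|\Phi(x)|\asymp t(x)^\kappa,\qquad\ell(\Phi\beta)\asymp\int_\beta t^{\kappa-1}|dx|.\tag{5.1}$$
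We also have
$$d_D(\Phi(x))\asymp t(x)^{\kappa-1}d_G(x).\tag{5.2}$$
To see this, note that $t\asymp t(x)$ on $\mathbb B(x,d_G(x))$. The image of a shortest segment from $x$ to $\partial G$ leaves every compact subset of $D$, which gives the upper bound. The preimage of a shortest segment from $\Phi(x)$ to $\partial D$ leaves $\mathbb B(x,d_G(x)/2)$, which gives the lower bound.

By (5.1) and (5.2), $\ell_k(\Phi\beta)\asymp\ell_k(\beta)$. So $\Phi$ is $M$-QH with $M=M(\kappa)$.

### 5.3. The John constant

Let $x_0=x_*$ if $\kappa=2$, and $x_0=(1/2,2\tau,0)$ if $\kappa<0$. For $x\in G$ and $z\in[x,x_0]$, concavity gives $d_G(z)\ge d_G(x_0)|z-x|/2$.

Moreover, $t^{\kappa-1}\lesssim t(z)^{\kappa-1}$ on $[x,z]$. Indeed, on the way from $x$ to $x_0$, either $t^{\kappa-1}$ is nondecreasing or $t$ changes by at most a factor $2$. Hence (5.1) and (5.2) give
$$\ell(\Phi[x,z])\lesssim d_D(\Phi(z))/d_G(x_0).$$
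Any two points of $D$ can be joined by following two such arcs until they meet. So $D$ is $a$-John, where we may take $a\asymp1$ if $\kappa=2$, and $a\asymp1/\tau$ if $\kappa<0$.

### 5.4. The geodesics

Let $x_1=(1/4,2\tau,0)$, $x_2=(3/4,2\tau,0)$ and $L=\log(1/\tau)$. Let $\gamma$ be a quasihyperbolic geodesic in $D$ from $z_1=\Phi(x_1)$ to $z_2=\Phi(x_2)$. By Theorem C,
$$\ell_k(\Phi^{-1}\gamma)\lesssim k_G(x_1,x_2)\lesssim L.$$
Since $\ell(\Phi^{-1}\gamma)\ge1/2$, some $x_3\in\Phi^{-1}\gamma$ satisfies $t(x_3)\ge d_G(x_3)\gtrsim1/L$. Put $z_3=\Phi(x_3)$, and let $\tau$ be small.

If $\kappa=2$, then (5.1) gives
$$\ell(\gamma)\ge|z_3|-|z_1|\gtrsim L^{-2},\qquad\lambda_D(z_1,z_2)\le\ell(\Phi[x_1,x_2])\lesssim\tau.$$
The ratio of these quantities tends to infinity as $\tau\to0$. This proves (1).

If $\kappa=-p-1$, then (5.1) and (5.2) give $d_D(z_3)\lesssim L^{p+1}$, $|z_3|\lesssim L^{p+1}$ and $|z_j|\asymp\tau^{-p-1}$ for $j=1,2$. Therefore
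$$\frac{\min_{j=1,2}\ell(\gamma[z_j,z_3])}{d_D(z_3)}\gtrsim(\tau L)^{-p-1}.$$
For small $\tau$ the left side exceeds $a^p\asymp\tau^{-p}$. This proves (2). □
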